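\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\wtil}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tv}{Tv}

\begin{document}

\title[Automorphisms of Artin groups by elementary methods]
{Automorphisms and commensurators of four families of Artin groups by
elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charney and Crisp computed the outer automorphism groups of the Artin groups
of types $A_n$, $B_n$, $\wtil A_{n-1}$ and $\wtil C_{n-1}$, $n\geq 3$, and the
abstract commensurators of these groups modulo their centres. They relied on
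the rigidity theorem of Ivanov and Korkmaz for mapping class groups of
punctured spheres. We give a short proof of their result, including the
rigidity theorem. It needs neither the Nielsen--Thurston classification nor
any prior result on the curve complex. These are replaced by a commutator
calculation in the Birman exact sequence and a count of punctures.
\end{abstract}

\maketitle

A \emph{Coxeter graph} is a finite simple graph $M$ whose edges carry labels in
$\{3,4,\dots,\infty\}$. Number its vertices $1,\dots,n$, and let $m_{ij}$ be
the label of the edge joining $i$ to $j$, or $2$ if there is no such edge. The
\emph{Artin group} $A(M)$ has generators $s_1,\dots,s_n$ and one relation
\[
\underbrace{s_is_js_i\cdots}_{m_{ij}}=\underbrace{s_js_is_j\cdots}_{m_{ij}}
\]
for each pair $i\neq j$ with $m_{ij}$ finite.

We consider four graphs, each with $n\geq 3$ vertices. The graph $A_n$ is a
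path and $\wtil A_{n-1}$ is a cycle, with all labels equal to $3$. Changing the
label to $4$ on one end edge of $A_n$ gives $B_n$, and doing so on both end
edges gives $\wtil C_{n-1}$. The groups $A(A_n)$ and $A(B_n)$ have infinite
cyclic centre, written $Z$.

The \emph{abstract commensurator} $\Comm(G)$ of a group $G$ consists of the
isomorphisms between finite index subgroups of $G$, two being identified if
they coincide on a subgroup of finite index. We write $S_m$ for the sphere with
$m$ punctures and $\Mod(S_m)$ for its mapping class group, orientation
reversing classes included. Also, $C_2$ is the group of order $2$ and $D_{2n}$
is the dihedral group of order $2n$.

Dyer and Grossman \cite{DG} found the automorphisms of the braid group
$A(A_n)$. Charney and Crisp \cite{CC} extended their result as follows.

\begin{thm}[Charney, Crisp]\label{main}
Let $n\geq 3$.
\begin{itemize}
\item[(i)] If $G$ is one of $A(A_n)/Z$, $A(B_n)/Z$, $A(\wtil A_{n-1})$,
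$A(\wtil C_{n-1})$, then $\Comm(G)\cong\Mod(S_{n+2})$.
\item[(ii)] The outer automorphism groups are:
\begin{itemize}
\item[(a)] $\Out(A(A_n))\cong\Out(A(A_n)/Z)\cong C_2$;
\item[(b)] $\Out(A(B_n))\cong(\Z\rtimes C_2)\times C_2$ and
$\Out(A(B_n)/Z)\cong C_2\times C_2$;
\item[(c)] $\Out(A(\wtil C_{n-1}))\cong\Sym(3)\times C_2$;
\item[(d)] $\Out(A(\wtil A_{n-1}))\cong D_{2n}\times C_2$.
\end{itemize}
\end{itemize}
\end{thm}

The groups in (i) have finite index in $\Mod(S_{n+2})$. The difficulty of
Theorem \ref{main} lies in the theorem of Ivanov and Korkmaz \cite{Iv,Kor},
quoted in \cite{CC}, that isomorphisms between such subgroups are conjugations.
The usual proof of this has two stages. First, powers of Dehn twists are
recognised algebraically, using the Nielsen--Thurston classification and the
structure of centralizers of pseudo-Anosov and reducible classes. This yields
an automorphism of the curve complex. Second, that automorphism is shown to be
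geometric, by Korkmaz's argument \cite{Kor}, Luo's induction on the surface
\cite{Luo}, or the finite rigid sets of Aramayona and Leininger \cite{AL1,AL2}.

We keep Ivanov's plan and simplify both stages. In Section \ref{Sect1} a single
commutator shows that a free abelian group of pure mapping classes of maximal
rank fixes a curve (Proposition \ref{abelian}). This takes the place of
pseudo-Anosov theory, and we never need to recognise Dehn twists. In Section
\ref{Sect2} a count of punctures shows that $m$ curves on $S_m$ which cross in
the pattern of an $m$-cycle form the standard cyclic chain (Proposition
\ref{cycle}). This works for all $m\geq5$ at once, and removes the need to
detect topological types of curves or subsurfaces beforehand. We assume only
the textbook facts listed in Section \ref{Sect1} and the braid descriptions of
the four groups recalled in Section \ref{Sect3}.

Several ideas are borrowed. Proposition \ref{canonical} is a planar version of
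the essential reduction classes of Birman, Lubotzky and McCarthy \cite{BLM}.
The case $m=5$ of Proposition \ref{cycle} is Luo's pentagon lemma
\cite[Lemma 4.2]{Luo}, and the last step of our proof adapts his. Proposition
\ref{arcs} uses the method of \cite[Sections 3 and 4]{AL2}. The Birman sequence
was applied to subgroups of pure braid groups in \cite{LM}, and a different
count identifies curves around two punctures in \cite{BM}. Sections \ref{Sect3}
and \ref{Sect4} are a condensed form of the calculations in \cite{CC}.

\section{Curves fixed by commuting mapping classes}\label{Sect1}

\noindent{\bf Notation.}
Let $P_m<\Mod(S_m)$ be the group of orientation preserving classes that fix
every puncture. We regard the punctures as marked points $x_i$, $i\in\Z/m\Z$,
in cyclic order on the equator of $S^2$. Give $S_m$ the hyperbolic metric in
which both hemispheres are regular ideal polygons.

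A \emph{loop} is a free homotopy class of closed paths in $S_m$ that cannot be
shrunk to a point or a puncture. A \emph{curve} is a loop with a simple
representative. An \emph{arc} is an isotopy class of simple paths joining two
distinct punctures and avoiding the others; it includes its two ends. All of
these are represented by geodesics unless we say otherwise. A curve
\emph{crosses} a loop if they have no disjoint representatives. We write $a_i$
for the equatorial arc from $x_i$ to $x_{i+1}$, and $T_c$ for the Dehn twist
about a curve $c$.

\medskip

The following facts, for $m\geq4$, are in \cite[Chapters 1--4 and 9]{FM}.
\begin{itemize}
\item[(F1)] Geodesic representatives intersect minimally.
\item[(F2)] We have $hT_ch^{-1}=T_{hc}^{\pm1}$, the sign being $+$ when $h$
preserves orientation. For $k\neq0$, the element $T_c^k$ determines $c$, and it
fixes exactly the curves that do not cross $c$. So its centralizer in $P_m$ is
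the stabilizer of $c$. Every curve belongs to a set of $m-3$ disjoint curves,
whose twists generate $\Z^{m-3}$.
\item[(F3)] (Birman sequence.) The group $P_3$ is trivial. Forgetting a
puncture $x$ gives a surjection $P_m\to P_{m-1}$, $h\mapsto\bar h$, whose kernel
is the free group $F=\pi_1(S_{m-1},x)$. Conjugation on $F$ is the natural action
of $P_m$ on this fundamental group. A nontrivial element of $F$ that can be
freely shrunk to a puncture is a power of a Dehn twist of $S_m$.
\item[(F4)] The only mapping classes fixing every $a_i$ are the identity and
the reflection $r$ in the equator. The half twists $\sigma_i$ about the $a_i$
generate the group of orientation preserving classes.
\end{itemize}

Induction using (F3) shows that $P_m$ is torsion free and contains no
$\Z^{m-2}$. Also, two disjoint curves that divide the punctures in the same way
bound an unpunctured annulus. Therefore
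\begin{equation}\label{planar}
\text{if $h\in P_m$ and $hc$ does not cross the curve $c$, then $hc=c$.}
\end{equation}

\begin{prop}\label{canonical}
Let $m\geq4$, and let $g\in P_m$ be a nontrivial element that fixes some loop.
Then there is a curve $c$ which crosses no loop fixed by $g$, and which is
fixed by the centralizer of $g$ in $P_m$.
\end{prop}

\begin{proof}
Let $U$ be a nonempty connected union of finitely many loops fixed by $g$. The
components of $S^2\setminus U$ are open discs, and they divide the punctures
into classes. Choose $U$ so that there are as many classes as possible.

Suppose that every disc contains at most one puncture. A simple path in such a
disc is determined by its ends up to two choices, so only finitely many arcs
meet $U$ in a given number of points. Since $g$ preserves intersection numbers
with the loops in $U$, every arc has finite orbit under $g$. By (F4), $g$ has
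finite order, which is impossible.

So some disc $D$ contains at least two punctures. Up to isotopy there is one
circle $c$ in $D$ that encloses all of them. It is a curve, because its other
side contains a loop and hence at least two punctures. As $c$ can be pushed
arbitrarily close to the frontier of $D$, it crosses no loop that has a
representative disjoint from $U$. If a loop $\gamma$ fixed by $g$ meets $U$,
then by maximality all the punctures of $D$ lie in one component of
$S^2\setminus(U\cup\gamma)$, and $c$ can be drawn in that component. Thus $c$
crosses no loop fixed by $g$.

An element $h\in P_m$ commuting with $g$ permutes the loops fixed by $g$, so
$hc$ crosses none of them. By (F1), $hc$ has a representative disjoint from
$U$. Hence it does not cross $c$, and $hc=c$ by \eqref{planar}.
\end{proof}

\begin{prop}\label{abelian}
If $m\geq5$, then every subgroup $L\cong\Z^{m-3}$ of $P_m$ fixes a curve.
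\end{prop}

\begin{proof}
Since $P_{m-1}$ contains no $\Z^{m-3}$, there is a nontrivial $f\in L\cap F$.
If $f$ is a power of a Dehn twist, we are done by (F2). Otherwise, by (F3), $f$
determines a loop on $S_{m-1}$, and this loop is fixed by the image $\bar L$ of
$L$. The group $\bar L$ is nontrivial, because $F$ contains no $\Z^2$. Applying
Proposition \ref{canonical} to a nontrivial element of $\bar L$, we obtain a
curve $\bar c$ on $S_{m-1}$ which is fixed by $\bar L$ and does not cross the
loop.

Take disjoint representatives of $\bar c$ and the loop, and drag the base point
of the latter back to $x$, along the track of the free homotopy, by an ambient
isotopy. This gives a representative $c$ of $\bar c$ that is disjoint from a
based representative of $f$. Regard $c$ as a curve on $S_m$. Then $T_c$
commutes with $f$. It therefore acts on the infinite cyclic centralizer
$C_F(f)$ fixing a nontrivial element, and so commutes with all of $C_F(f)$.

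For $h\in L$, consider
\[
u=hT_ch^{-1}T_c^{-1}=T_{hc}T_c^{-1}.
\]
This lies in $F$, because $\bar h$ fixes $\bar c$. It commutes with $f$, because
$h$ and $T_c$ do. So $T_c$ commutes with $u$, and hence with $T_{hc}=uT_c$. By
(F2) the curve $hc$ does not cross $c$, and $hc=c$ by \eqref{planar}.
\end{proof}

From now on $m\geq5$ and $\Ga=\Mod(S_m)$. Let $\Lambda$ be the group of those
permutations of the set of curves on $S_m$ which preserve both crossing and
non-crossing.

\begin{prop}\label{action}
Let $\varphi:H\to K$ be an isomorphism between finite index subgroups of $\Ga$.
Then there is $\psi\in\Lambda$ such that $\psi(ha)=\varphi(h)\psi(a)$ for all
$h\in H$ and all curves $a$.
\end{prop}

\begin{proof}
Put $H'=H\cap P_m\cap\varphi^{-1}(K\cap P_m)$ and $K'=\varphi(H')$. These have
finite index in $P_m$ and are normal in $H$ and $K$ respectively. Write $H_a$
and $K_a$ for the stabilizers of a curve $a$ in $H'$ and $K'$. Choose $e>0$ so
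that $H'$ and $K'$ contain the $e$-th power of every Dehn twist.

If $a\neq a'$, some curve $d$ crosses $a'$ but not $a$: take $d=a$ if $a$
crosses $a'$, and otherwise choose $d$ in the component of $S_m\setminus a$
containing $a'$. Then $T_d^e$ fixes $a$ but not $a'$. So $H_a\leq H_{a'}$
implies $a=a'$, and likewise for $K$.

Given $a$, let $g=\varphi(T_a^e)$. By (F2), $g$ lies in a subgroup $\Z^{m-3}$
of $K'$, so it fixes a curve by Proposition \ref{abelian}. Let $b$ be the curve
that Proposition \ref{canonical} provides for $g$. Since $\varphi(H_a)$
centralizes $g$, we have $\varphi(H_a)\leq K_b$. The same argument for
$\varphi^{-1}$ gives $\varphi^{-1}(K_b)\leq H_{a'}$ for some $a'$. Then
$H_a\leq H_{a'}$, so $a=a'$ and $\varphi(H_a)=K_b$. This equation determines
$b$, and we set $\psi(a)=b$. The map $\psi$ is a bijection, with inverse
obtained in the same way from $\varphi^{-1}$.

If a curve $d$ does not cross $a$, then $T_a^e\in H_d$, so $g$ fixes $\psi(d)$.
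By the choice of $b$, the curve $\psi(d)$ does not cross $\psi(a)$. The same
holds for $\psi^{-1}$, so $\psi\in\Lambda$. Finally, applying $\varphi$ to
$H_{ha}=hH_ah^{-1}$ gives $K_{\psi(ha)}=K_{\varphi(h)\psi(a)}$.
\end{proof}

\section{Cyclic chains of curves and abstract commensurators}\label{Sect2}

We identify each arc with the curve bounding a small neighbourhood of it. Since
$m\geq5$, this curve determines the arc. Two distinct arcs cross, as curves,
exactly when they meet, whether at an end or elsewhere. Indices are taken
modulo $m$.

\begin{prop}\label{cycle}
Let $c_1,\dots,c_m$ be curves on $S_m$ such that $c_i$ crosses $c_j$ if and only
if $j=i\pm1$. Then there is $g\in\Ga$ with $c_i=ga_i$ for all $i$.
\end{prop}

\begin{proof}
The $c_i$ are distinct, since no two of them cross the same members of the
list. So the connected set $c_{i+2}\cup c_{i+3}\cup\dots\cup c_{i-2}$ is
disjoint from $c_i$. Let $D_i$ be the closed disc bounded by $c_i$ that misses
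this set. If $i$ and $j$ are distinct and not consecutive, then each of
$D_i,D_j$ misses the boundary of the other, so they are disjoint.

It follows that each of the $m$ punctures lies in at most two discs. On the
other hand, each of the $m$ discs contains at least two punctures. Both bounds
must therefore be equalities. Thus $c_i$ surrounds an arc $b_i\subset D_i$, and
every puncture is an end of exactly two of these arcs, which are consecutive.
It remains to show that the $b_i$ form an embedded circle.

The connected sets $b_1\cup b_2$ and $b_4\cup\dots\cup b_{m-1}$ are disjoint.
Let $W$ be the open disc, complementary to the second, that contains the first.
A puncture in $W$ is an end of two consecutive arcs among $b_0,b_1,b_2,b_3$,
and hence an end of $b_1$ or $b_2$. A disc with two punctures contains only one
arc, so $b_1$ and $b_2$ do not have the same pair of ends. This applies to every
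consecutive pair. We may therefore name the punctures $y_1,\dots,y_m$ so that
$b_i$ joins $y_i$ to $y_{i+1}$. The punctures in $W$ are $y_1,y_2,y_3$.

Follow $b_0$ from $y_1$, and $b_3$ from $y_3$, until they first leave $W$. This
gives disjoint slits $\ell_1$ and $\ell_3$ in $W$. Now $b_1$ is the unique arc
in the twice punctured disc $W\setminus\ell_3$, and $b_2$ is the unique arc in
$W\setminus\ell_1$. Through the disc $W\setminus(\ell_1\cup\ell_3)$, draw simple
paths from $y_2$ to $y_1$ and from $y_2$ to $y_3$ that meet only at $y_2$. By
uniqueness they represent $b_1$ and $b_2$. So $b_1\cap b_2=\{y_2\}$ by (F1).

The same holds for every consecutive pair. Hence $b_1\cup\dots\cup b_m$ is an
embedded circle through all the punctures. A homeomorphism from the equator to
this circle taking each $a_i$ to $b_i$ extends over the two hemispheres, and
gives $g$.
\end{proof}

\begin{prop}\label{arcs}
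Each $\psi\in\Lambda$ agrees on all arcs with an element of $\Ga$. An element of
$\Ga$ that fixes all arcs is trivial.
\end{prop}

\begin{proof}
Let $d_i^+$ and $d_i^-$ be the arcs from $x_i$ to $x_{i+2}$ in the northern and
southern hemispheres, and let $X$ be the set of all $a_i$ and $d_i^\pm$. The
reflection $r$ exchanges $d_i^+$ and $d_i^-$. So by (F4), an element of $\Ga$
fixing every $a_j$ and one of the $d_i^\pm$ is trivial. In particular the second
statement holds.

We first show that $\psi$ agrees on $X$ with an element of $\Ga$. Call two arcs
\emph{adjacent} if they meet in just one point, which is an end of both. The
adjacent pairs are the images of $(a_1,a_2)$ under $\Ga$. Applying Proposition
\ref{cycle} to the curves $\psi(ga_i)$, for each $g\in\Ga$, we see that $\psi$
takes arcs to arcs and adjacent pairs to adjacent pairs. We also see that, after
composing $\psi$ with an element of $\Ga$, we may assume it fixes every $a_i$.

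An arc that is adjacent to $a_{i-1},a_i,a_{i+1},a_{i+2}$ and disjoint from the
other $a_j$ meets the equator only in its ends, which must be $x_i$ and
$x_{i+2}$. So $d_i^+$ and $d_i^-$ are the only such arcs, and $\psi$ preserves
this pair. The arcs $d_i^\pm$ and $d_{i+1}^\pm$ meet when their signs agree and
are disjoint otherwise. Thus $\psi$ exchanges the members of every pair or of
none. So $\psi$ agrees on $X$ with the identity or with $r$.

Let $N<\Lambda$ be the pointwise stabilizer of $X$. It remains to show that $N$
fixes every arc. Let $\nu\in N$ and $\sigma=\sigma_i^{\pm1}$. By what we have
proved, $\sigma^{-1}\nu\sigma$ agrees on $X$ with some $g\in\Ga$, and $g$ then
fixes every $a\in X$ for which $\sigma a\in X$. This includes all the $a_j$,
since $\sigma$ takes $a_{i-1}$ to one of $d_{i-1}^\pm$, takes $a_{i+1}$ to one
of $d_i^\pm$, and fixes the rest. It also includes $\sigma^{-1}a_{i+1}$, which
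is one of $d_i^\pm$. Hence $g=1$ and $\sigma^{-1}\nu\sigma\in N$.

By (F4), $N$ is normalized by all orientation preserving mapping classes. These
act transitively on arcs, and $N$ fixes $a_1$, so $N$ fixes every arc.
\end{proof}

\begin{thm}[Ivanov, Korkmaz]\label{rigid}
Let $m\geq5$. Every isomorphism $\varphi:H\to K$ between finite index subgroups
of $\Ga=\Mod(S_m)$ is conjugation by a unique element of $\Ga$.
\end{thm}

\begin{proof}
Take $\psi$ from Proposition \ref{action}, and let $g\in\Ga$ agree with $\psi$
on arcs. For $h\in H$ and any arc $a$ we have
$\varphi(h)ga=\psi(ha)=gha$. So $\varphi(h)=ghg^{-1}$ by Proposition
\ref{arcs}. For uniqueness, an element centralizing $H$ commutes with a
nontrivial power of every Dehn twist. It therefore fixes every arc, and is
trivial.
\end{proof}

\begin{corollary}\label{normalizer}
If $G$ has finite index in $\Ga$, then $G$ has trivial centre,
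$\Comm(G)\cong\Ga$, and $\Out(G)\cong N_\Ga(G)/G$.
\end{corollary}

\begin{proof}
Conjugation defines homomorphisms $\Ga\to\Comm(G)$ and $N_\Ga(G)\to\Aut(G)$. By
Theorem \ref{rigid} both are bijective, and the three statements follow.
\end{proof}

\section{The four groups and their normalizers in $\Mod(S_{n+2})$}\label{Sect3}

Let $n\geq3$ and $m=n+2$. For $k=1,2,3$, choose a set $Q_k$ of $k$ punctures,
and let $\Ga_k<\Ga$ be the group of orientation preserving classes that fix
$Q_k$ pointwise. We use the following known descriptions.

\begin{itemize}
\item[(B1)] $A(A_n)$ is the braid group on $n+1$ strings. There is a surjection
$A(A_n)\to\Ga_1$ with $s_i\mapsto\sigma_i$, where $Q_1=\{x_m\}$. Its kernel is
generated by the central element $\zeta=(s_1\cdots s_n)^{n+1}$
\cite[Chapter 9]{FM}.
\item[(B2)] $A(B_n)$ is the $n$-string braid group of the annulus, and equals
$A(\wtil A_{n-1})\rtimes\langle\delta\rangle$. Here $\delta$ has infinite order
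and $\delta t_i\delta^{-1}=t_{i+1}$, where $t_i$, $i\in\Z/n\Z$, are the standard
generators of $A(\wtil A_{n-1})$. The $t_i$ are half twists of neighbouring
points on the core circle, and $\delta$ moves every point to the next one
\cite{KP}.
\item[(B3)] $A(\wtil C_{n-1})$ is the $(n-1)$-string braid group of $S_3$
\cite{All}. Since $P_3=1$, the Birman sequence for several points
\cite[Theorem 9.1]{FM} identifies it with $\Ga_3$.
\end{itemize}

The annular braid group is the subgroup of $A(A_n)$ that fixes one puncture of
the disc, and the full twist $\zeta$ is $\delta^n$. So (B1) restricts to an
isomorphism $A(B_n)/\langle\zeta\rangle\cong\Ga_2$. To picture it, move the two
punctures of $Q_2$ to the poles and space the other $n$ evenly on the equator.
Then the $t_i$ become the half twists about the $n$ equatorial arcs, and
$\delta$ becomes the rotation $\rho$ through $2\pi/n$. Hence
\[
\Ga_2=\wtil\Ga\rtimes\langle\rho\rangle,\qquad\text{where }\
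\wtil\Ga=\langle t_1,\dots,t_n\rangle\cong A(\wtil A_{n-1}).
\]
By Corollary \ref{normalizer}, $\Ga_1$ and $\Ga_2$ have trivial centre, so
$Z=\langle\zeta\rangle$ in both $A(A_n)$ and $A(B_n)$. The four groups of
Theorem \ref{main}(i) are thus the finite index subgroups $\Ga_1$, $\Ga_2$,
$\wtil\Ga$ and $\Ga_3$ of $\Ga$.

In the same picture, let $\tau$ be the half turn about the horizontal axis
through the midpoint of the arc of $t_0$, and let $\mu$ be the reflection in the
equator. They act by conjugation as follows:
\begin{equation}\label{symm}
\tau:\ t_i\mapsto t_{-i},\ \ \rho\mapsto\rho^{-1};\qquad\qquad
\mu:\ t_i\mapsto t_i^{-1},\ \ \rho\mapsto\rho.
\end{equation}
The isometries $\rho,\tau,\mu$ generate a group $\Sigma\cong D_{2n}\times C_2$.
It acts faithfully on the punctures, and so embeds in $\Ga$.

\begin{prop}\label{outs}
We have $\Out(\Ga_k)\cong\Sym(k)\times C_2$ for $k=1,2,3$, and
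$\Out(\wtil\Ga)\cong D_{2n}\times C_2$.
\end{prop}

\begin{proof}
We compute normalizers and apply Corollary \ref{normalizer}. Let $N_k$ be the
setwise stabilizer of $Q_k$ in $\Ga$. The action on $Q_k$ and on orientations
gives a surjection $N_k\to\Sym(k)\times C_2$ with kernel $\Ga_k$. Since
$m-k\geq2$, the punctures fixed by $\Ga_k$ are exactly those of $Q_k$. So the
normalizer of $\Ga_k$ is $N_k$.

The punctures fixed by $\wtil\Ga$ are exactly the poles, so its normalizer lies
in $N_2$, where $\wtil\Ga$ has index $4n$. The group $\Sigma$ has order $4n$ and
normalizes $\wtil\Ga$. It meets $\wtil\Ga$ trivially, because
$\Sigma\cap\Ga_2=\langle\rho\rangle$. So the normalizer is
$N_2=\wtil\Ga\rtimes\Sigma$.
\end{proof}

Corollary \ref{normalizer} and Proposition \ref{outs} give all of Theorem
\ref{main} apart from the values of $\Out(A(A_n))$ and $\Out(A(B_n))$.

\section{Lifting automorphisms to $A(A_n)$ and $A(B_n)$}\label{Sect4}

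Let $A$ be $A(A_n)$ or $A(B_n)$. Write $\Tv(A)$ for the group of automorphisms
that induce the identity on $A/Z$, called \emph{transvections} in \cite{CC}.
Each has the form $x\mapsto x\lambda(x)$ for a homomorphism $\lambda:A\to Z$,
and must send $\zeta$ to $\zeta^{\pm1}$. Since $A/Z$ has trivial centre, the map
$\Inn(A)\to\Inn(A/Z)$ is an isomorphism. So there is an exact sequence
\begin{equation}\label{exact}
1\to\Tv(A)\to\Out(A)\to\Out(A/Z).
\end{equation}

\begin{prop}\label{lifts}
We have $\Out(A(A_n))\cong C_2$ and $\Out(A(B_n))\cong(\Z\rtimes C_2)\times C_2$.
\end{prop}

\begin{proof}
In $A(A_n)$ the generators are conjugate, so a transvection has the form
$s_i\mapsto s_i\zeta^p$. It sends $\zeta$ to $\zeta^{1+pn(n+1)}$, which forces
$p=0$. The group $\Out(\Ga_1)\cong C_2$ is generated by conjugation by the
reflection $r$ of (F4), which lifts to the automorphism $s_i\mapsto s_i^{-1}$.
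The first statement now follows from \eqref{exact}.

In $A=A(B_n)$ the $t_i$ are conjugate, so a transvection has the form
$t_i\mapsto t_i\zeta^p$, $\delta\mapsto\delta\zeta^q$. It sends $\zeta=\delta^n$
to $\zeta^{1+nq}$, which forces $q=0$ because $n\geq3$. Hence $\Tv(A)$ is
infinite cyclic, generated by the automorphism
\[
\theta:\ t_i\mapsto t_i\zeta,\quad\delta\mapsto\delta.
\]
Both $\tau$ and $\mu$ exchange the poles, and only $\mu$ reverses orientation,
so they generate $\Out(\Ga_2)\cong C_2\times C_2$. By (B2), the formulas
\eqref{symm} with $\delta$ in place of $\rho$ define commuting involutions
$\hat\tau$ and $\hat\mu$ of $A$. The last map in \eqref{exact} is therefore a
split surjection. Finally, $\hat\tau(\zeta)=\zeta^{-1}$ and
$\hat\mu(\zeta)=\zeta$, and evaluating on the generators gives
$\hat\tau\theta\hat\tau=\hat\mu\theta\hat\mu=\theta^{-1}$. Thus
\[
\Out(A)\cong\bigl(\langle\theta\rangle\rtimes\langle\hat\tau\rangle\bigr)
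\times\langle\hat\tau\hat\mu\rangle\cong(\Z\rtimes C_2)\times C_2.\qedhere
\]
\end{proof}

This finishes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{All}
\textsc{D. Allcock}. Braid pictures for Artin groups.
\emph{Trans. Amer. Math. Soc.} {\bf 354} (2002), 3455--3474.

\bibitem{AL1}
\textsc{J. Aramayona} and \textsc{C.J. Leininger}. Finite rigid sets in curve
complexes. \emph{J. Topol. Anal.} {\bf 5} (2013), 183--203.

\bibitem{AL2}
\textsc{J. Aramayona} and \textsc{C.J. Leininger}. Exhausting curve complexes by
finite rigid sets. \emph{Pacific J. Math.} {\bf 282} (2016), 257--283.

\bibitem{BM}
\textsc{R.W. Bell} and \textsc{D. Margalit}. Braid groups and the co-Hopfian
property. \emph{J. Algebra} {\bf 303} (2006), 275--294.

\bibitem{BLM}
\textsc{J.S. Birman}, \textsc{A. Lubotzky} and \textsc{J. McCarthy}. Abelian and
solvable subgroups of the mapping class group. \emph{Duke Math. J.} {\bf 50}
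(1983), 1107--1120.

\bibitem{CC}
\textsc{R. Charney} and \textsc{J. Crisp}. Automorphism groups of some affine
and finite type Artin groups. \emph{Math. Res. Lett.} {\bf 12} (2005), 321--333.

\bibitem{DG}
\textsc{J.L. Dyer} and \textsc{E.K. Grossman}. The automorphism groups of the
braid groups. \emph{Amer. J. Math.} {\bf 103} (1981), 1151--1169.

\bibitem{FM}
\textsc{B. Farb} and \textsc{D. Margalit}. \emph{A primer on mapping class
groups}. Princeton University Press, 2012.

\bibitem{Iv}
\textsc{N.V. Ivanov}. Mapping class groups. In \emph{Handbook of geometric
topology}, Elsevier, 2002, 523--633.

\bibitem{KP}
\textsc{R.P. Kent} and \textsc{D. Peifer}. A geometric and algebraic description
of annular braid groups. \emph{Internat. J. Algebra Comput.} {\bf 12} (2002),
85--97.

\bibitem{Kor}
\textsc{M. Korkmaz}. Automorphisms of complexes of curves on punctured spheres
and on punctured tori. \emph{Topology Appl.} {\bf 95} (1999), 85--111.

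\bibitem{LM}
\textsc{C.J. Leininger} and \textsc{D. Margalit}. Two-generator subgroups of the
pure braid group. \emph{Geom. Dedicata} {\bf 147} (2010), 107--113.

\bibitem{Luo}
\textsc{F. Luo}. Automorphisms of the complex of curves. \emph{Topology}
{\bf 39} (2000), 283--298.

\end{thebibliography}
\end{document}
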